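\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\llcorner}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Per}{Per}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.\ }

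\begin{document}

\title[Plates with voids via finite differences]{Kirchhoff-type plate theories for elastic materials with voids via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich, Kreutz, and Zemas obtained a Blake-Zisserman-Kirchhoff functional as the $\Gamma$-limit of thin nonlinearly elastic plates with voids, where the boundary of the voids carries a small Willmore-type energy. We give a short proof of their compactness and $\Gamma$-convergence theorems. Compactness and the lower bound follow from finite-difference estimates for a mollified deformation. The only rigidity result needed is the estimate of Friesecke, James, and M\"uller on a ball. Recovery sequences are obtained by bilinear interpolation on a translated grid. The proof also covers a larger range of the curvature parameter, namely $h^3\ll\kappa_h\ll h^2$ in place of $h^{52/25}\ll\kappa_h\ll h^2$.
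\end{abstract}

\maketitle

\section{Introduction}

The bending theory of elastic plates was identified as a variational limit of three-dimensional nonlinear elasticity by {\sc Friesecke, James}, and {\sc M\"uller} \cite{FJM}. Their argument rests on a geometric rigidity estimate whose constant depends on the domain. This dependence becomes the main obstacle when the domain is itself an unknown, as in models for fracture or for the formation of voids in stressed solids.

Few bending theories are available for such models. {\sc Schmidt} \cite{Sch} treated brittle beams by means of a rigidity theorem that is specific to two dimensions. For plates with voids, {\sc Santilli} and {\sc Schmidt} \cite{SS} found the limiting functional under a \emph{minimal droplet assumption}, which restricts the volume of tubular neighborhoods of the voids. {\sc Friedrich, Kreutz}, and {\sc Zemas} \cite{FKZ} replaced this assumption by a curvature term in the energy and proved a full $\Gamma$-convergence theorem. That theorem is the subject of the present paper.

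The setting is as follows. A plate $\Omega_h=S\times(-\frac h2,\frac h2)$ contains a void $E$ and undergoes a deformation $v$. Its energy is
\begin{equation}\label{eq:F}
\mathcal F^h(v,E):=\int_{\Omega_h\setminus\overline E}W(\nabla v)\dd x+h^2\int_{\partial E\cap\Omega_h}\big(1+\kappa_h|\bm A|^2\big)\dd\H^2\,,
\end{equation}
where $\bm A$ is the second fundamental form of $\partial E$ and $\kappa_h$ is small. It is shown in \cite{FKZ} that $h^{-3}\mathcal F^h$ $\Gamma$-converges to
\begin{equation}\label{eq:E0}
\E^0(y,V):=\frac1{24}\int_{S\setminus V}\Q_2(\II_y)\dd x'+\H^1(\partial^*V\cap S)+2\H^1\big(J_{(y,\nabla'y)}\setminus\partial^*V\big)\,.
\end{equation}
Here $V\subset S$ is the limiting void, and $y$ is an isometric immersion that may have cracks and folds.

The proof in \cite{FKZ} draws on several substantial results. Compactness uses the piecewise rigidity theorem of \cite{FKZ1}, which depends on {\sc Simon}'s $\eps$-regularity theory \cite{Sim}, together with the Korn inequality of \cite{CCS} for functions with a small jump set. The lower bound for the surface energy is reduced by blow-up to the theory of rods with voids \cite{FKZ2}. The upper bound combines the density theorem of \cite{CT} with a Whitney-type covering. Our aim is to prove the same theorem without any of these tools. We proceed in four stages.

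First, we keep only the material at distance at least $\rho$ from the void, where $h^3\ll\rho^2\ll\kappa_h$. The boundary of this region lies on a parallel surface of $\partial E$, so the area formula bounds its area by the surface energy, with asymptotically sharp constant. This is the only use of the curvature term. Thickening the void is an idea of \cite{FKZ1}. The computation with parallel surfaces is classical, see \cite{HK}, and tubular neighborhoods are related to pointwise curvature bounds in \cite{SS}.

Second, we mollify $v$ at scale $\rho$. Rigidity on balls then gives a bound on second derivatives, much as in the nonsimple materials of \cite{Fri}. The bound diverges as $h\to0$, but it enters the change of length of a segment only quadratically. Hence most configurations of eight points at distances of order $h$ keep their mutual distances up to an error of the optimal order, and polarization shows that they move almost rigidly. This is a discrete form of the elementary proof of Liouville's theorem, see \cite[Theorem 1.1]{Con}. For related arguments with segments in linear elasticity we refer to \cite{CCF,AT}. The second of these papers also obtains compactness from the Kolmogorov-Riesz criterion without a Korn inequality.

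Third, we pass to the limit in difference quotients of $\psi(v,\nabla v)$, suitably regularized, for bounded functions $\psi$. This adapts the chain-rule characterization of $SBV$ due to {\sc Ambrosio} \cite{Amb} and {\sc Alberti} and {\sc Mantegazza} \cite{AM}; see \cite{Gob} for finite differences in free discontinuity problems. One inequality then gives the regularity of the limit and both surface terms in \eqref{eq:E0}, including the factor $2$ known from \cite{BCS}. As in \cite{FJM}, the limiting strain is identified through differences in the vertical direction.

Fourth, for the upper bound we interpolate the limit on a translated grid and remove the cells whose boundary meets the jump set, following the discretization method of {\sc Chambolle} \cite{Cha}. Since $\kappa_h\ll h^2$, the grid can be taken much finer than $h$ at a negligible cost in curvature. The interpolation then violates the isometry constraint only by $o(h)$, and the ansatz of \cite{FJM} applies.

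\subsection{Organization of the paper}
Section \ref{sec:model} contains the model and the two theorems. The finite-difference estimates are derived in Section \ref{sec:fd}. We prove compactness in Section \ref{sec:comp}, the lower bound in Section \ref{sec:liminf}, and the upper bound in Section \ref{sec:limsup}. Two auxiliary arguments, on the smoothing of planar sets and on linearization, are given in the appendices.

\subsection{Notation}
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $I:=(-\frac12,\frac12)$, and $T_h:=\mathrm{diag}(1,1,h)$. The set $(A)_r$ is the open $r$-neighborhood of $A$, and $[X,Y]$ is the closed segment from $X$ to $Y$. The symbol $\fint$ denotes an average; over a degenerate segment it means the value at the point. For $G\in\R^{3\times3}$, $G'$ is the upper left $2\times2$ block. For $BV$ functions we follow \cite{AFP}. In particular, $\nabla w$, $D^cw$, $J_w$, $w^\pm$, and $\nu_w$ are the approximate gradient, the Cantor part, the jump set, the traces, and the normal, and $\partial^*V$ is the essential boundary. The space $SBV^2$ consists of the $SBV$ functions with $\nabla w\in L^2$ and jump set of finite measure. We denote by $\mathcal P(S)$ the sets of finite perimeter in $S$. For open $U\subset\R^3$, $\mathcal A_{\rm reg}(U)$ is the family of open sets $E\subset U$ for which $\partial E\cap U$ is a two-dimensional $C^2$-submanifold.

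\section{The models and the main results}\label{sec:model}

\subsection{The three-dimensional model}
Let $S\subset\R^2$ be a bounded Lipschitz domain, $\Omega_h:=S\times hI$, and $\Omega:=\Omega_1$. Fix a constant
\[
M>r_S:=\sup_{x'\in S}|x'|\,.
\]
The density $W\colon\R^{3\times3}\to[0,\infty)$ is continuous, of class $C^2$ near $SO(3)$, and satisfies
\begin{equation}\label{eq:W}
W(RF)=W(F)\,,\qquad c\dist^2(F,SO(3))\le W(F)\le C\dist^2(F,SO(3))
\end{equation}
for all $R\in SO(3)$ and $F\in\R^{3\times3}$, with constants $c,C>0$. We assume that
\begin{equation}\label{eq:kappa}
\kappa_hh^{-2}\to0\quad\text{and}\quad\kappa_hh^{-3}\to\infty\qquad\text{as }h\to0\,.
\end{equation}

The energy \eqref{eq:F} is defined for $E\in\mathcal A_{\rm reg}(\Omega_h)$ and $v\in W^{1,2}(\Omega_h\setminus\overline E;\R^3)$ with $v=\mathrm{id}$ on $E$ and $\|v\|_{L^\infty}\le M$. We pass to the fixed domain $\Omega$ by setting $y:=v\circ T_h$ and $V:=T_h^{-1}E$, and we call $\hat{\mathcal A}_h$ the resulting class of pairs $(y,V)$. With $\nabla_hy:=(\nabla'y\,|\,h^{-1}\partial_3y)=(\nabla v)\circ T_h$, the rescaled energy is
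\[
\E^h(y,V):=h^{-3}\mathcal F^h(v,E)=h^{-2}\int_{\Omega\setminus\overline V}W(\nabla_hy)\dd x+\E^h_{\rm surf}(V)\,,
\]
where
\[
\E^h_{\rm surf}(V):=h^{-1}\int_{\partial E\cap\Omega_h}\big(1+\kappa_h|\bm A|^2\big)\dd\H^2\,.
\]

\subsection{Limiting model and main results}
Let $\Q_3(G):=D^2W(\Id)[G,G]$. By \eqref{eq:W}, this form depends only on $\sym G$ and is positive definite on symmetric matrices. For $B\in\R^{2\times2}$ let
\[
\Q_2(B):=\min_{c\in\R^3}\Q_3(\hat B+c\otimes e_3)\,,
\]
where $\hat B\in\R^{3\times3}$ is $B$ padded with zeros. Note that $\Q_3(G)\ge\Q_2(G')$ and $\Q_2(B)=\Q_2(\sym B)$.

The limiting class $\mathcal A$ consists of the pairs $(y,V)$ with $V\in\mathcal P(S)$, $y\in SBV^2(S;\R^3)$, and $\nabla'y\in SBV^2(S;\R^{3\times2})$ such that
\[
(\nabla'y\,|\,b_y)\in SO(3)\ \text{ a.e.}\,,\qquad y(x')=(x',0)\ \text{ a.e.\ in }V\,,\qquad\|y\|_{L^\infty}\le M\,,
\]
where $b_y:=\partial_1y\wedge\partial_2y$. On $\mathcal A$ we define $\E^0$ by \eqref{eq:E0}, with $\II_y:=(\nabla'y)^T\nabla'b_y$ and $J_{(y,\nabla'y)}:=J_y\cup J_{\nabla'y}$. Functions on $S$ are also regarded as functions on $\Omega$ that do not depend on $x_3$.

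\begin{theorem}[Compactness]\label{thm:comp}
Let $h_j\searrow0$, and let $(y_{h_j},V_{h_j})\in\hat{\mathcal A}_{h_j}$ satisfy $\sup_j\E^{h_j}(y_{h_j},V_{h_j})<\infty$. Then there is $(y,V)\in\mathcal A$ such that, along a subsequence,
\begin{equation}\label{eq:tau}
\chi_{V_{h_j}}\to\chi_V\ \text{ and }\ y_{h_j}\to y\ \text{ in }L^1(\Omega)\,,\qquad\nabla_{h_j}y_{h_j}\to(\nabla'y\,|\,b_y)\ \text{ in }L^2(\Omega)\,.
\end{equation}
\end{theorem}

\begin{definition}
We write $(y_{h_j},V_{h_j})\overset\tau\to(y,V)$ for the convergence \eqref{eq:tau}.
\end{definition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $h_j\searrow0$ and $(y,V)\in\mathcal A$.
\begin{itemize}
\item[(i)] If $(y_{h_j},V_{h_j})\in\hat{\mathcal A}_{h_j}$ and $(y_{h_j},V_{h_j})\overset\tau\to(y,V)$, then
\[
\liminf_{j\to\infty}\E^{h_j}(y_{h_j},V_{h_j})\ge\E^0(y,V)\,.
\]
\item[(ii)] There are $(y_{h_j},V_{h_j})\in\hat{\mathcal A}_{h_j}$ with $(y_{h_j},V_{h_j})\overset\tau\to(y,V)$ and
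\[
\limsup_{j\to\infty}\E^{h_j}(y_{h_j},V_{h_j})\le\E^0(y,V)\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
These statements are Theorems 2.1 and 2.3 of \cite{FKZ}. There, $M$ is a large constant, and the second condition in \eqref{eq:kappa} is replaced by the stronger requirement $\kappa_hh^{-52/25}\to\infty$. We do not know whether the exponent $3$ is optimal.
\end{remark}

From now on we write $h$ for $h_j$, take $h$ small, and do not relabel subsequences.

\section{Thickening of the voids and finite-difference estimates}\label{sec:fd}

Throughout this section, $(y_h,V_h)\in\hat{\mathcal A}_h$ is a sequence with bounded energy, and $(v_h,E_h)$ are the corresponding pairs in $\Omega_h$. Constants may depend on the energy bound.

We use the following convention. Geometric constructions take place in $\Omega_h$, whose points are denoted by $X=T_hx$. Each function $f$ of $X$ is identified with $f\circ T_h$, and likewise for sets. \emph{Volumes $|\cdot|$, norms $\|\cdot\|_p$, and convergence always refer to the variable $x$}, that is, to the measure $h^{-1}\dd X$.

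We call a sequence \emph{tame} if it is the sum of a sequence bounded in $L^2$ and a sequence tending to $0$ in $L^1$. A tame sequence is equi-integrable. Thus it has weakly convergent subsequences in $L^1$, and their limits inherit the $L^2$-bound of the first summand. We also recall that weak convergence in $L^1$ is preserved under multiplication by a uniformly bounded sequence that converges in measure.

Define
\[
d_h:=\dist(\nabla v_h,SO(3))\,,\qquad G_h:=\frac{\nabla v_h^T\nabla v_h-\Id}{2h}\,.
\]
Both vanish in $E_h$, and we extend them by zero outside $\Omega_h$. By \eqref{eq:W},
\begin{equation}\label{eq:d}
\|d_h\|_2\le Ch\,,\qquad h|G_h|\le C(d_h+d_h^2)\,,
\end{equation}
so $G_h$ is tame. We set $\rho:=(h^3\kappa_h)^{1/4}$. Then \eqref{eq:kappa} gives
\begin{equation}\label{eq:rho}
\eps_h:=\frac{\rho^2}{\kappa_h}=\frac{h^3}{\rho^2}\to0\,,\qquad\frac\rho h\to0\,.
\end{equation}
The part of the material that we keep, and its boundary towards the void, are
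\begin{align*}
O_h&:=\{X\colon B_\rho(X)\subset\Omega_h\setminus\overline{E_h}\}\,,\\
\Gamma_h&:=\{X\in\Omega_h\colon\dist(X,E_h)=\rho<\dist(X,\partial\Omega_h)\}\,.
\end{align*}
Balls are open, so $O_h$ is closed.

Our estimates are local. A \emph{window} is a set
\[
\omega=S'\times(-\tfrac12+3\delta,\tfrac12-3\delta)\,,\qquad S'\subset\subset S\ \text{ open}\,,\quad0<\delta<\tfrac18\,.
\]
Given a window, we set $\ell:=\delta h$. For small $h$, every point $X$ within distance $2\ell$ of $T_h\omega$ satisfies $\dist(X,\partial\Omega_h)>\rho$. Such a point lies in $O_h$ if and only if $\dist(X,E_h)\ge\rho$. For $q\in\R^3$ we write
\begin{gather*}
\Delta_qf(X):=f(X+\ell q)-f(X)\,,\qquad n_q(X):=\#\big(\Gamma_h\cap[X,X+\ell q]\big)\,,\\
L_h(q):=\{X\in T_h\omega\colon[X,X+\ell q]\subset O_h\}\,.
\end{gather*}
The main result of this section says that, after a small modification, $(v_h,\nabla v_h)$ has bounded difference quotients along segments in $O_h$.

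\begin{proposition}[Finite-difference estimates]\label{prop:fd}
Let $\omega$ be a window. There are fields $Z_h\colon O_h\to\R^{3\times3}$ such that $w_h:=\chi_{O_h}(v_h,Z_h)$ has the following properties for small $h$ and all $|q|\le1$.
\begin{itemize}
\item[(i)] $w_h-\chi_{\Omega\setminus V_h}(y_h,\nabla_hy_h)\to0$ in $L^2(\omega)$.
\item[(ii)] $\chi_{L_h(q)}\,\ell^{-1}|\Delta_qw_h|\le f_h+g_h$, where $\|f_h\|_{L^2(\omega)}\le C_\delta$ and $\|g_h\|_{L^1(\omega)}\le C_\delta\eps_h^{1/2}$. The constant $C_\delta$ does not depend on $q$ or $S'$.
\item[(iii)] If $\psi\colon\R^3\times\R^{3\times3}\to[-1,1]$ and $\psi(0)=0$, then $|\Delta_q\psi(w_h)|\le n_q$ on $T_h\omega\setminus L_h(q)$.
\end{itemize}
\end{proposition}

\subsection{Parallel surfaces}

\begin{lemma}\label{lem:tube}
The set $\Gamma_h$ is countably $\H^2$-rectifiable, and
\[
h^{-1}\H^2(\Gamma_h)\le(1+\eps_h)\,\E^h_{\rm surf}(V_h)\,,\qquad|\Omega_h\setminus(E_h\cup O_h)|\to0\,.
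\]
\end{lemma}

\begin{proof}
Let $X\in\Omega_h$ satisfy $0<s:=\dist(X,E_h)\le\rho<\dist(X,\partial\Omega_h)$. A point $Y\in\overline{E_h}$ nearest to $X$ lies on $\partial E_h\cap\Omega_h$, and $X=Y+s\nu(Y)$ with $\nu$ the outer normal. The map $Y\mapsto Y+s\nu(Y)$ is $C^1$. By the Cauchy-Schwarz inequality and \eqref{eq:rho}, its Jacobian is at most
\[
(1+\rho|\bm A|)^2\le(1+\eps_h)(1+\kappa_h|\bm A|^2)\,.
\]
The area formula with $s=\rho$ gives the assertions on $\Gamma_h$. Applied to $(Y,s)\mapsto Y+s\nu(Y)$, it shows that all these points $X$ form a set with $|\cdot|\le C\rho$. Up to a null set, the remaining points of $\Omega_h\setminus(E_h\cup O_h)$ lie within distance $\rho$ of $\partial\Omega_h$. Their volume tends to $0$ because $\rho/h\to0$.
\end{proof}

The area formula for the map $(Y,s)\mapsto Y-s\ell q$ on $\Gamma_h\times[0,1]$ gives, for every Borel function $f\ge0$,
\begin{equation}\label{eq:crofton}
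\int_{\R^3}f\,n_q\dd X\le\ell|q|\int_{\Gamma_h}\fint_{[Y-\ell q,Y]}f\ \dd\H^2(Y)\,.
\end{equation}
In particular, $\|n_q\|_1\le Ch|q|$.

\subsection{Mollification}
We use the rigidity estimate \cite[Theorem 3.1]{FJM} in the following form. There is a universal constant $C$ such that for every ball $B\subset\R^3$ and every $v\in W^{1,2}(B;\R^3)$ there is $R\in SO(3)$ with
\begin{equation}\label{eq:FJM}
\int_B|\nabla v-R|^2\dd X\le C\int_B\dist^2(\nabla v,SO(3))\dd X\,.
\end{equation}
Let $\varphi_\rho$ be a standard mollifier supported in $B_{\rho/2}(0)$, and set
\[
u_h:=\varphi_\rho*v_h\ \text{ on }(O_h)_{\rho/2}\,,\qquad\bar d_h(X):=\Big(\fint_{B_\rho(X)}d_h^2\Big)^{1/2}.
\]
By \eqref{eq:d} and Fubini's theorem,
\begin{equation}\label{eq:dbar}
\|\bar d_h\|_2\le Ch\,,\qquad h|\varphi_\rho*G_h|\le C(\bar d_h+\bar d_h^2)\,.
\end{equation}

\begin{lemma}\label{lem:moll}
We have $\rho|\nabla^2u_h|\le C\bar d_h$ on $O_h$, and $\|\chi_{O_h}(\nabla u_h-\nabla v_h)\|_2\le Ch$. Moreover, if $|q|\le3$ and $\sigma:=[X,X+\ell q]\subset O_h$, then
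\begin{equation}\label{eq:length}
\bigg|\,\Big|\frac{\Delta_qu_h(X)}\ell\Big|^2-|q|^2-2h\fint_\sigma q\cdot(\varphi_\rho*G_h)q\,\bigg|\le C\frac{h^2}{\rho^2}\fint_\sigma\bar d_h^2\,.
\end{equation}
\end{lemma}

\begin{proof}
For $X\in O_h$, let $R_X$ be given by \eqref{eq:FJM} on $B_\rho(X)$. Since $\nabla u_h-R_X=\varphi_\rho*(\nabla v_h-R_X)$, we get
\[
|\nabla u_h-R_X|+\rho|\nabla^2u_h|\le C\bar d_h(X)\qquad\text{on }B_{\rho/2}(X)\,.
\]
This proves the first claim. It also shows that $\int_{B_{\rho/2}(X)}|\nabla u_h-\nabla v_h|^2\le C\int_{B_\rho(X)}d_h^2$. Summing over a maximal $\rho/2$-separated subset of $O_h$ gives the second claim.

For \eqref{eq:length} we use twice that the mean of the square minus the square of the mean equals the variance. At every point $Y\in O_h$,
\[
0\le\big(\varphi_\rho*|\nabla v_h\,q|^2\big)(Y)-|\nabla u_h(Y)q|^2\le C\fint_{B_\rho(Y)}|\nabla v_h-R_Y|^2\le C\bar d_h^2(Y)\,.
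\]
Since $\ell^{-1}\Delta_qu_h(X)$ is the mean of $\nabla u_h\,q$ on $\sigma$, the Poincar\'e inequality on $\sigma$ gives
\[
0\le\fint_\sigma|\nabla u_h\,q|^2-\Big|\frac{\Delta_qu_h(X)}\ell\Big|^2\le C\ell^2\fint_\sigma|\nabla^2u_h|^2\le C\frac{h^2}{\rho^2}\fint_\sigma\bar d_h^2\,.
\]
We conclude because $|\nabla v_h\,q|^2=|q|^2+2h\,q\cdot G_hq$ and $\rho\le h$.
\end{proof}

\subsection{Rigidity of frames and proof of Proposition \ref{prop:fd}}
For $X\in O_h$ define
\[
Z_h(X):=\begin{cases}\ell^{-1}\big(\Delta_{e_1}u_h\,|\,\Delta_{e_2}u_h\,|\,\Delta_{e_3}u_h\big)(X)&\text{if }[X,X+\ell e_k]\subset O_h\text{ for }k=1,2,3\,,\\ \nabla u_h(X)&\text{otherwise.}\end{cases}
\]
Fix $|q|\le1$ and let $P:=\{0,e_1,e_2,e_3\}+\{0,q\}$. The \emph{frame} at $X$ is the union of the segments $[X+\ell p,X+\ell p']$ with $p,p'\in P$. We measure the elastic energy near the frame by
\[
m_h(X):=\Big(\sum_{p,p'\in P}\fint_{[X+\ell p,X+\ell p']}\bar d_h^2\Big)^{1/2},\qquad t_h:=m_h+\frac{h^2}{\rho^2}m_h^2\,.
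\]
By \eqref{eq:dbar} and \eqref{eq:rho},
\begin{equation}\label{eq:mt}
\|m_h\|_2\le Ch\,,\qquad\|t_h-m_h\|_1\le C\eps_hh\,.
\end{equation}
Let $A_h(q)\subset L_h(q)$ be the set of $X\in T_h\omega$ whose frame lies in $O_h$ and for which $t_h(X)\le c_0$. Here $c_0>0$ is a small universal constant, fixed in the next proof.

\begin{lemma}[Rigidity of frames]\label{lem:frame}
We have $|(O_h\cap T_h\omega)\setminus A_h(q)|\le Ch$. For $X\in A_h(q)$ and $p\in P$,
\begin{equation}\label{eq:frame}
|Z_h(X)|\le C\,,\qquad\big|\ell^{-1}\Delta_pu_h(X)-Z_h(X)p\big|+|\Delta_qZ_h(X)|\le Ct_h(X)\,.
\end{equation}
\end{lemma}

\begin{proof}
If $X\in O_h\cap T_h\omega$ and the frame at $X$ is not contained in $O_h$, then one of its segments meets $\Gamma_h$, since the frame is connected. By \eqref{eq:crofton}, such points have volume at most $Ch$. By \eqref{eq:mt}, the same bound holds for $\{t_h>c_0\}\cap T_h\omega$.

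Let $X\in A_h(q)$, and write $a(p):=\ell^{-1}\Delta_pu_h(X)$, $Z:=Z_h(X)$, and $t:=t_h(X)$. By \eqref{eq:length} and \eqref{eq:dbar},
\[
|a(p)-a(p')|^2=|p-p'|^2+O(t)\qquad\text{for all }p,p'\in P\,.
\]
As $a(0)=0$, polarization gives $a(p)\cdot a(p')=p\cdot p'+O(t)$. The columns of $Z$ are the vectors $a(e_k)$, so
\[
Z^TZ=\Id+O(t)\,,\qquad Z^Ta(p)=p+O(t)\,.
\]
If $c_0$ is small, then $Z$ and $Z^{-1}$ are bounded, and hence $a(p)=Zp+O(t)$. Finally,
\[
\Delta_qZ_h(X)e_k=a(q+e_k)-a(q)-a(e_k)=O(t)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fd}]
By the bound on $\nabla^2u_h$ in Lemma \ref{lem:moll},
\begin{equation}\label{eq:Zu}
|Z_h-\nabla u_h|\le C\frac h\rho m_h\ \text{ on }O_h\,,\qquad|\Delta_qZ_h|\le C\frac h\rho m_h\ \text{ on }L_h(q)\,.
\end{equation}
For the second inequality, compare $Z_h$ with $\nabla u_h$ at $X$ and at $X+\ell q$, and integrate $\nabla^2u_h$ between these two points. All segments involved belong to the frame at $X$.

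(i) We have $\|\frac h\rho m_h\|_2\le C(h\eps_h)^{1/2}\to0$. So the claim follows from \eqref{eq:Zu}, Lemmas \ref{lem:tube} and \ref{lem:moll}, and the bounds $|v_h|\le M$ and $|\nabla v_h|\le\sqrt3+d_h$.

(ii) For a.e.\ $X\in L_h(q)$,
\begin{equation}\label{eq:Dv}
\ell^{-1}\Delta_qv_h(X)=\fint_{[X,X+\ell q]}\nabla v_h\,q\,,
\end{equation}
and the right-hand side is bounded in $L^2(\omega)$. For $Z_h$ we use \eqref{eq:frame} on $A_h(q)$ and \eqref{eq:Zu} on the rest of $L_h(q)$. This gives
\[
\chi_{L_h(q)}\frac{|\Delta_qZ_h|}\ell\le\frac C\delta\Big(\frac{m_h}h+\frac{t_h-m_h}h+\chi_{L_h(q)\setminus A_h(q)}\frac{m_h}\rho\Big)\,.
\]
By \eqref{eq:mt}, the first term in the bracket is bounded in $L^2$ and the second has $L^1$-norm at most $C\eps_h$. By H\"older's inequality and Lemma \ref{lem:frame}, the third has $L^1$-norm at most $Ch^{1/2}h/\rho=C\eps_h^{1/2}$.

(iii) If $X\in T_h\omega\setminus L_h(q)$, then $[X,X+\ell q]$ contains a point $Y$ with $\dist(Y,E_h)<\rho$. Each endpoint that lies in $O_h$ is separated from $Y$ by a point of $\Gamma_h$. So at most $n_q(X)$ of the two endpoints lie in $O_h$. Since $|\psi(w_h)|\le\chi_{O_h}$, the claim follows.
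\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We first find the limit, and then show that it belongs to $\mathcal A$.

\step{(1): Strong convergence}
Fix a window $\omega$. Let $\Pi$ be the nearest-point projection of $\R^3\times\R^{3\times3}$ onto the closed ball of radius $M+2$ centered at $0$. Proposition \ref{prop:fd}(ii),(iii) and \eqref{eq:crofton} give
\[
\|\Delta_q\Pi(w_h)\|_{L^1(\omega)}\le C_\delta h\qquad\text{for all }|q|\le1\,.
\]
Let $\omega'\subset\subset\omega$, and let $z\in\R^3$ be small, with $|z_3|\le\delta$. Then $T_hz=k\ell q$ with $k:=\lceil|z'|/\ell\rceil+1$ and $|q|\le1$. Adding $k$ increments, we obtain in the variable $x$
\[
\|\Pi(w_h)(\cdot+z)-\Pi(w_h)\|_{L^1(\omega')}\le C_\delta(|z'|+h)\,.
\]
By the Kolmogorov-Riesz theorem, the bounded sequence $\Pi(w_h)$ is precompact in $L^2(\omega)$, and its limits do not depend on $x_3$.

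The projection $\Pi$ changes $\chi_{\Omega\setminus V_h}(y_h,\nabla_hy_h)$ by at most $d_h$. We use Proposition \ref{prop:fd}(i) and exhaust $\Omega$ by windows. Along a subsequence, this yields
\[
\chi_{\Omega\setminus V_h}(y_h,\nabla_hy_h)\to w=w(x')\qquad\text{in }L^2(\Omega)\,.
\]
Since $d_h\to0$ in $L^2$, the limit $w$ takes values in $\{0\}\cup(\overline{B_M(0)}\times SO(3))$, and $\chi_{V_h}\to\chi_V$ in $L^1(\Omega)$ for $V:=\{w=0\}\subset S$. Define
\begin{equation}\label{eq:yR}
(y,R):=w+\chi_V\big((x',0),\Id\big)\,.
\end{equation}
Then $y_h\to y$ and $\nabla_hy_h\to R$ in $L^2(\Omega)$. In every window we have $w_h\to w$ in $L^2(\omega)$ and, by Lemmas \ref{lem:tube} and \ref{lem:frame},
\begin{equation}\label{eq:chi}
\chi_{A_h(q)},\ \chi_{L_h(q)}\to1-\chi_V\qquad\text{in }L^1(\omega)\,.
\end{equation}

\step{(2): An inequality between measures}
Let $\mu_h$ be the image of $h^{-1}\H^2\res\Gamma_h$ under $T_h^{-1}$. By Lemma \ref{lem:tube}, we may assume that $\mu_h\overset*\rightharpoonup\mu$ in $\Omega$, with
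\begin{equation}\label{eq:mu}
\mu(\Omega)\le\liminf_{h\to0}\E^h_{\rm surf}(V_h)\,.
\end{equation}
Fix a window $\omega$ and a horizontal unit vector $\xi$. By Proposition \ref{prop:fd}(ii), the sequence
\[
\Xi_h:=\chi_{L_h(\xi)}\,\ell^{-1}\Delta_\xi w_h
\]
is tame. Along a further subsequence, $\Xi_h\rightharpoonup\Xi$ in $L^1(\omega)$, with $\|\Xi\|_{L^2(\omega)}\le C_\delta$.

Let $\psi$ be a $C^1$ function with bounded gradient, $|\psi|\le1$, and $\psi(0)=0$. Let $\zeta\in C_c^\infty(\omega)$. Moving the difference quotient onto $\zeta$, we see that
\[
\int_\omega\zeta\,\ell^{-1}\Delta_\xi\psi(w_h)\dd x\to-\int_\omega\psi(w)\,\partial_\xi\zeta\dd x\,.
\]
We split the integral on the left into two parts. On $L_h(\xi)$,
\[
\ell^{-1}\Delta_\xi\psi(w_h)=\Big(\int_0^1\nabla\psi(w_h+s\ell\,\Xi_h)\dd s\Big)\cdot\Xi_h\,.
\]
The first factor is bounded and tends to $\nabla\psi(w)$ in measure. So this part converges to $\int_\omega\zeta\,\nabla\psi(w)\cdot\Xi\dd x$. By Proposition \ref{prop:fd}(iii) and \eqref{eq:crofton}, the other part is at most $\int|\zeta|\dd\mu_h+o(1)$ in absolute value. Therefore
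\begin{equation}\label{eq:key}
\big|D_\xi(\psi(w))-\nabla\psi(w)\cdot\Xi\,\L^3\big|\le\mu\qquad\text{as measures in }\omega\,.
\end{equation}

\step{(3): Regularity of the limit}
Choose $\psi$ to be a nonzero multiple of a coordinate near the range of $w$, and take $\xi=e_1,e_2$. Then \eqref{eq:key} shows that $w\in BV(\omega)$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the left-hand side of \eqref{eq:key} is the sum of three mutually singular measures:
\begin{equation}\label{eq:three}
|\nabla\psi(w)\cdot(\partial_\xi w-\Xi)|\,\L^3+|\nabla\psi(\tilde w)\cdot D^c_\xi w|+|\psi(w^+)-\psi(w^-)|\,|\nu_w\cdot\xi|\,\H^2\res J_w\le\mu\,.
\end{equation}
Here $\tilde w$ is the approximate limit of $w$. For each coordinate $w^i$, take $\psi(w)=\sin(kw^i)$ and $\psi(w)=\frac12(1-\cos(kw^i))$. Since $|\cos|+|\sin|\ge1$, we get
\[
k\big(|\partial_\xi w^i-\Xi^i|\,\L^3+|D^c_\xi w^i|\big)\le3\mu\,.
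\]
Letting $k\to\infty$ yields $\Xi=\partial_\xi w$ and $D_\xi^cw=0$.

On $J_w$, set $\theta:=2$ where both traces $w^\pm$ are nonzero, and $\theta:=1$ elsewhere. Then $\theta$ is the supremum of $|\psi(w^+)-\psi(w^-)|\,|\nu_w\cdot\xi|$ over a suitable countable family of pairs $(\psi,\xi)$, because $\nu_w$ is horizontal. The measure $\mu$ does not depend on $\psi$, $\xi$, or $\omega$. So \eqref{eq:three} implies $\theta\,\H^2\res J_w\le\mu$ in $\Omega$. Regarding $w$ as a function on $S$, we obtain
\begin{equation}\label{eq:jump}
\int_{J_w}\theta\dd\H^1\le\mu(\Omega)\,.
\end{equation}

Now fix $\delta$ and let $S'$ increase to $S$. As $C_\delta$ does not depend on $S'$, we find $\nabla'w\in L^2(S)$, and thus $w\in SBV^2(S)$. The matrix component of $w$ has squared norm $3(1-\chi_V)$, so $V\in\mathcal P(S)$. By \eqref{eq:yR}, $(y,R)\in SBV^2(S)$.

Finally, by \eqref{eq:Dv} and \eqref{eq:chi}, the vector component of $\Xi$ equals $(1-\chi_V)R\xi$. Hence $\partial_\xi y=R\xi$ a.e.\ in $S\setminus V$. The same holds in $V$ by \eqref{eq:yR}. As $R\in SO(3)$, we conclude that $R=(\nabla'y\,|\,b_y)$ and $(y,V)\in\mathcal A$.
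\end{proof}

The proof applies to every subsequence. So \eqref{eq:mu}, \eqref{eq:jump}, and the identity $\Xi=\partial_\xi w$ give the following.

\begin{corollary}\label{cor}
Let $(y_h,V_h)\overset\tau\to(y,V)$ with bounded energy. Set $R:=(\nabla'y\,|\,b_y)$ and $w:=(1-\chi_V)(y,R)$. Then \eqref{eq:chi} holds, and
\[
\int_{J_w}\theta\dd\H^1\le\liminf_{h\to0}\E^h_{\rm surf}(V_h)\,.
\]
Moreover, for every window $\omega$ and every horizontal unit vector $\xi$,
\[
\chi_{L_h(\xi)}\,\ell^{-1}\Delta_\xi Z_h\rightharpoonup(1-\chi_V)\,\partial_\xi R\qquad\text{in }L^1(\omega)\,.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:gamma}{\rm(i)}}\label{sec:liminf}

Passing to a subsequence that realizes the lower limit, we may assume that the energies are bounded. We keep the notation of Corollary \ref{cor} and treat the two parts of the energy separately.

\begin{proposition}
We have
\[
\liminf_{h\to0}h^{-2}\int_{\Omega\setminus\overline{V_h}}W(\nabla_hy_h)\dd x\ge\frac1{24}\int_{S\setminus V}\Q_2(\II_y)\dd x'\,.
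\]
\end{proposition}

\begin{proof}
Since $G_h$ is tame, we may assume that the lower limit is a limit and that $G_h\rightharpoonup G$ in $L^1(\Omega)$, where $G\in L^2(\Omega)$ is symmetric. A Taylor expansion, carried out in Appendix \ref{app:lin}, gives
\begin{equation}\label{eq:lin}
\liminf_{h\to0}h^{-2}\int_{\Omega\setminus\overline{V_h}}W(\nabla_hy_h)\dd x\ge\frac12\int_\Omega\Q_3(G)\dd x\ge\frac12\int_{(S\setminus V)\times I}\Q_2(G')\dd x\,.
\end{equation}

To identify $G'$, fix a window $\omega$ and a horizontal unit vector $\xi$. For $X\in A_h(\xi)$, consider the two parallel chords
\[
a_h^0(X):=\ell^{-1}\Delta_\xi u_h(X)\,,\qquad a_h^1(X):=\ell^{-1}\Delta_\xi u_h(X+\ell e_3)\,.
\]
Their difference is $\Delta_\xi Z_h\,e_3$. Since $\ell=\delta h$, we have on $A_h(\xi)$ the exact identity
\begin{equation}\label{eq:chords}
\frac{|a_h^1|^2-|a_h^0|^2}{2h}=\delta\,\frac{a_h^1+a_h^0}2\cdot\frac{\Delta_\xi Z_h\,e_3}\ell\,.
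\end{equation}
We multiply both sides by $\chi_{A_h(\xi)}$ and take weak limits in $L^1(\omega)$.

By \eqref{eq:frame}, the chords are bounded and equal to $Z_h\xi+O(t_h)$. So, extended by zero, they converge in measure to $(1-\chi_V)R\xi$. By Corollary \ref{cor}, the right-hand side of \eqref{eq:chords} converges weakly to
\[
\delta(1-\chi_V)\,R\xi\cdot\partial_\xi b_y=\delta(1-\chi_V)\,\xi\cdot\II_y\xi\,.
\]

For the left-hand side, let $\hat G_h(X):=\fint_{[X,X+\ell\xi]}\varphi_\rho*G_h$. In the variable $x$, this is an average of translates of $G_h$ by vectors of length at most $\ell+\rho/h\to0$. Hence $\hat G_h$ is tame and converges weakly to $G$. By \eqref{eq:length}, the left-hand side of \eqref{eq:chords} equals
\[
\xi\cdot\big(\hat G_h(X+\ell e_3)-\hat G_h(X)\big)\xi+O\big((t_h-m_h)/h\big)\,.
\]
The error tends to $0$ in $L^1$ by \eqref{eq:mt}. The translation by $\ell e_3$ in $X$ is the translation by $\delta e_3$ in $x$.

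Comparing the two limits for $\xi=e_1$, $e_2$, and $(e_1+e_2)/\sqrt2$, we find
\[
G'(x+\delta e_3)-G'(x)=\delta\sym\II_y(x')\qquad\text{for a.e.\ }x\in\omega\text{ with }x'\notin V\,.
\]
We divide by $\delta$ and let $\delta\to0$ in the sense of distributions. As $S'$ is arbitrary, this gives $G'(x)=G_0(x')+x_3\sym\II_y(x')$ on $(S\setminus V)\times I$ for some $G_0\in L^2$. The claim follows from \eqref{eq:lin}, because $\int_Ix_3\dd x_3=0$ and $\int_Ix_3^2\dd x_3=\frac1{12}$.
\end{proof}

\begin{proposition}
We have
\[
\liminf_{h\to0}\E^h_{\rm surf}(V_h)\ge\H^1(\partial^*V\cap S)+2\H^1\big(J_{(y,\nabla'y)}\setminus\partial^*V\big)\,.
\]
\end{proposition}

\begin{proof}
By the Federer-Vol'pert theorem \cite[Theorem 3.78]{AFP}, $\H^1$-a.e.\ point at which $w$ has no approximate limit belongs to $J_w$. As noted in Section \ref{sec:comp}, $\chi_V$ is a smooth function of the bounded map $w$. So $w$ has no approximate limit at points of $\partial^*V\cap S$, and $\H^1$-a.e.\ such point lies in $J_w$, where $\theta\ge1$.

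At a point of $J_{(y,\nabla'y)}\setminus\partial^*V$, the set $V$ has density $0$ or $1$. Density $1$ is impossible, since $(y,\nabla'y)$ is bounded and agrees with a smooth map on $V$. So $w=(y,R)$ outside a set of density $0$. Hence $\H^1$-a.e.\ such point lies in $J_w$, and there $|w^\pm|\ge\sqrt3$, that is, $\theta=2$. We conclude by Corollary \ref{cor}.
\end{proof}

\section{Proof of Theorem \ref{thm:gamma}{\rm(ii)}}\label{sec:limsup}

Fix $(y,V)\in\mathcal A$, and write $F:=\nabla'y$, $b:=b_y$, and $R:=(F\,|\,b)$. Let $\E^0_{\rm surf}$ be the sum of the two surface terms in \eqref{eq:E0}. We construct a sequence for each error parameter $\eta\in(0,1)$, and let $\eta\to0$ at the end. Constants $C$ do not depend on $h$ or $\eta$. The voids will be smoothed by the following lemma, proved in Appendix \ref{app:smooth}.

\begin{lemma}[Smoothing at a given scale]\label{lem:smooth}
For each $\eta\in(0,1)$ there is $C_\eta>0$ with the following property. Let $\lambda>0$, and let $B\subset\R^2$ be measurable with $p:=\Per(B;(S)_{2\lambda})<\infty$. Then there is an open set $B^*$ with smooth boundary of curvature at most $C_\eta/\lambda$ such that
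\[
\H^1(\partial B^*\cap S)\le(1+\eta)p\,,\qquad\L^2\big((B\triangle B^*)\cap S\big)\le C_\eta\lambda p\,,
\]
and $x'\in B^*$ whenever $B_{2\lambda}(x')\subset B$.
\end{lemma}

\step{(1): Extension}
Since $S$ is Lipschitz, there are an open set $N\supset\partial S$ and a bi-Lipschitz map $\Phi\colon N\to N$ that fixes $\partial S$ pointwise and maps $N\cap S$ onto $N\setminus\overline S$, see \cite[Theorem 3.1]{CFI}. With $\Psi:=\Phi^{-1}$, we set for $x'\in N\setminus\overline S$
\[
R:=R\circ\Psi\,,\qquad\chi_V:=\chi_V\circ\Psi\,,\qquad y:=y\circ\Psi+(F\circ\Psi)(x'-\Psi)\,.
\]
These extensions are bounded $SBV^2$ functions on a neighborhood of $\overline S$. Their traces from the two sides of $\partial S$ agree $\H^1$-a.e. We still write $R=(F\,|\,b)$. As $|x'-\Psi(x')|\le C\dist(x',S)$, the product rule gives
\begin{equation}\label{eq:ext}
|\nabla'y-F|\le C\dist(\cdot,S)\,|\nabla'R|\,,\qquad|y|\le M+C\dist(\cdot,S)\qquad\text{a.e.}
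\end{equation}
Let $J:=J_y\cup J_R$. Then $\H^1(J\cap\partial S)=0$, and $J\cap S=J_{(y,\nabla'y)}$ up to an $\H^1$-null set.

\step{(2): Covering most of the jump set}
The set $(J\cup\partial^*V)\cap S$ is rectifiable and has finite length. Choose a compact subset $K$, contained in finitely many compact $C^1$ arcs, which misses at most length $\eta$ of it. A compact subset of finitely many such arcs has Minkowski content equal to its length \cite[3.2.39]{Fed}, that is,
\[
r^{-1}\L^2((K)_r)\to2\H^1(K)\qquad\text{as }r\to0\,.
\]
Let $\zeta_r:=\min\{\dist(\cdot,K)/r,1\}$. Since $\zeta_r$ vanishes on $K$, for $B=V$ and for $B=S\setminus V$ we have
\[
|D(\zeta_r\chi_B)|(S)\le\eta+r^{-1}\L^2(B\cap(K)_r)\,.
\]
For $B=V$, lower semicontinuity of the total variation gives
\[
\liminf_{r\to0}r^{-1}\L^2(V\cap(K)_r)\ge\H^1(\partial^*V\cap S)-\eta\,.
\]
Inserting this into the estimate for $B=S\setminus V$, we get
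\[
\limsup_{r\to0}|D(\zeta_r\chi_{S\setminus V})|(S)\le2\H^1(K)-\H^1(\partial^*V\cap S)+2\eta\le\E^0_{\rm surf}+2\eta\,.
\]
The sublevel sets of $\zeta_r\chi_{S\setminus V}$ in $S$ are $V\cup(K)_{sr}$ with $0<s<1$. By the coarea formula, there is $r>0$ such that $(K)_r\subset\subset S$ and $V^\eta:=V\cup(K)_r$ satisfies
\begin{equation}\label{eq:Veta}
\Per(V^\eta;\overline S)\le\E^0_{\rm surf}+3\eta\,,\qquad\L^2(V^\eta\setminus V)\le\eta\,.
\end{equation}

\step{(3): Choice of the grid}
Set $\lambda:=(h^2\kappa_h)^{1/4}$. By \eqref{eq:kappa},
\begin{equation}\label{eq:lambda}
\lambda/h\to0\,,\qquad\kappa_h/\lambda^2\to0\,.
\end{equation}
Let $f(x'):=F(x')x'-y(x')$ and $U:=(y,R,f)$, taken in its precise representative. For $z\in[0,\lambda)^2$, a \emph{cell} is a square $z+\lambda(k+[0,1]^2)$, $k\in\Z^2$, that meets $\overline S$. Let $Q(x')$ be the cell containing $x'$. A cell is \emph{cut} if its boundary meets $J$, and \emph{stray} if its boundary meets $J\setminus K$.

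By slicing \cite[Theorem 3.108]{AFP} and Fubini's theorem, the following holds for a.e.\ $z$. The map $U$ is absolutely continuous along the boundary of each uncut cell, with tangential derivative given by $\nabla'U$. The first bound in \eqref{eq:ext} holds $\H^1$-a.e.\ on the edges. At the vertices, $R\in SO(3)$, $|y|\le M+C\lambda$, and $f=Fx'-y$.

We now average over $z$. The mean number of stray cells is at most
\[
C\lambda^{-1}\H^1\big((J\setminus K)\cap(S)_{2\lambda}\big)\le C\eta/\lambda
\]
for small $h$. Next, with $g:=(U,\nabla'U)$, let
\[
\sigma_h(x'):=\Big(\fint_{\partial Q(x')}|g-g(x')|^2\dd\H^1\Big)^{1/2}.
\]
The position of $Q(x')$ relative to $x'$ is uniformly distributed. So the mean of $\|\sigma_h\|^2_{L^2(S)}$ is at most $\sup_{|a|\le2\lambda}\|g(\cdot+a)-g\|^2_{L^2(S)}$, which tends to $0$. By Markov's inequality, we can choose $z=z_h$ such that
\begin{equation}\label{eq:grid}
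\#\{\text{stray cells}\}\le C\eta/\lambda\,,\qquad\|\sigma_h\|_{L^2(S)}\to0\,.
\end{equation}
Cut cells that are not stray lie in $(K)_{2\lambda}$. Thus the total area of the cut cells tends to $0$.

On the uncut cells, let $\I U$ be the bilinear interpolation of the values of $U$ at the vertices. It is continuous across common edges. Let $R_h(x')\in SO(3)$ be the value of $R$ at the lower left vertex of $Q(x')$. On a cell, $\partial_k\I U$ is a convex combination of the means of $\partial_kU$ over the two edges parallel to $e_k$. Moreover, the oscillation of $U$ on $\partial Q(x')$ is at most $C\lambda\beta_h(x')$, where $\beta_h:=|\nabla'U|+\sigma_h$ is bounded in $L^2(S)$. Using also \eqref{eq:ext}, we obtain, at a.e.\ point of $S$ in an uncut cell,
\begin{equation}\label{eq:interp}
\begin{aligned}
|\nabla'\I U-\nabla'U|+|\I U-U|+|R_h-R|&\le C(\sigma_h+\lambda\beta_h)\,,\\
|(\nabla'\I y\,|\,\I b)-R_h|&\le C\lambda\beta_h\,.
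\end{aligned}
\end{equation}

\step{(4): An identity for the limit}
To respect the constraint $|y_h|\le M$ we will use that
\begin{equation}\label{eq:Ff}
F^T\nabla'f=0\qquad\text{a.e.\ in }S\,.
\end{equation}
This rests on the symmetry of the second derivatives of $y$, which is known (see \cite{CGP}) and can be read off from the grid. Let $Q\subset S$ be an uncut cell with center $x_Q$ and unit tangent $\mathbf t$. Differentiating $F(x')(x'-x_Q)-y(x')$ along $\partial Q$ gives
\[
\int_{\partial Q}(\partial_{\mathbf t}F)(x'-x_Q)\dd\H^1=0\,.
\]
Let $F_1,F_2$ be the columns of $F$. If we replace $\nabla'F$ by its value at a point $x_0'\in Q$, the integral becomes $\pm\lambda^2(\partial_2F_1-\partial_1F_2)(x_0')$, and the error is at most $C\lambda^2\sigma_h(x_0')$. Letting $h\to0$, we get $\partial_2F_1=\partial_1F_2$ a.e.\ in $S$.

Thus $F_i\cdot\partial_jF_k$ is symmetric in $(j,k)$. It is antisymmetric in $(i,k)$ because $F^TF$ is constant. So it vanishes, and \eqref{eq:Ff} follows from $\partial_jf=(\partial_jF)x'$.

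\step{(5): Construction of the voids}
Let $B_h$ be the union of $V^\eta$ and of the squares of side $5\lambda$ concentric with the stray cells. By \eqref{eq:Veta} and \eqref{eq:grid},
\[
\limsup_{h\to0}\Per(B_h;(S)_{2\lambda})\le\E^0_{\rm surf}+C\eta\,,\qquad\L^2(B_h\setminus V^\eta)\to0\,.
\]
Let $B_h^*$ be given by Lemma \ref{lem:smooth}, and set $V_h:=(B_h^*\cap S)\times I\in\mathcal A_{\rm reg}(\Omega)$. Then $\chi_{V_h}\to\chi_{V^\eta}$ in $L^1(\Omega)$. For small $h$, the $2\lambda$-neighborhood of each cut cell lies in $B_h$, so $B_h^*$ contains all cut cells. Since $V_h$ is a cylinder, \eqref{eq:lambda} gives
\begin{equation}\label{eq:upsurf}
\limsup_{h\to0}\E^h_{\rm surf}(V_h)\le\limsup_{h\to0}\Big(1+C_\eta^2\frac{\kappa_h}{\lambda^2}\Big)\H^1(\partial B_h^*\cap S)\le\E^0_{\rm surf}+C\eta\,.
\end{equation}

\step{(6): Construction of the deformations}
Set $\Lambda:=(M-r_S)^{-1}$. For $\gamma\in C^\infty(\overline\Omega;\R^3)$, let
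\[
H:=\big(\Lambda\nabla'f+x_3\nabla'b\,\big|\,\partial_3\gamma\big)\,.
\]
By \eqref{eq:Ff}, $(R^TH)'=x_3\II_y$. If the third column of $H$ could be chosen freely, the minimum of $\Q_3(R^TH)$ would be $x_3^2\Q_2(\II_y)$, since $\Q_3$ depends only on the symmetric part. The minimizing column is linear in the first two, with bounded coefficients, and so lies in $L^2(\Omega)$. Functions of the form $\partial_3\gamma$ are dense in $L^2(\Omega)$, and $\II_y=0$ a.e.\ in $V$. Hence we can fix $\gamma$ such that
\begin{equation}\label{eq:H}
\frac12\int_\Omega\Q_3(R^TH)\dd x\le\frac1{24}\int_{S\setminus V}\Q_2(\II_y)\dd x'+\eta\,.
\end{equation}

We define $y_h(x):=T_hx$ in $V_h$, and
\[
y_h:=\I y+h\Lambda\,\I f+hx_3\,\I b+h^2\gamma\qquad\text{in }\Omega\setminus V_h\,.
\]
The term containing $f$ is an infinitesimal version of the dilation used at the end of \cite[Section 6]{FKZ}. The map $y_h$ is continuous and piecewise smooth in $\Omega\setminus\overline{V_h}$, with bounded gradient. At the vertices,
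\[
|y+h\Lambda f|=|(1-h\Lambda)y+h\Lambda Fx'|\le(1-h\Lambda)M+h\Lambda r_S+C\lambda=M-h+C\lambda\,.
\]
Interpolation takes convex combinations of the values at the vertices, and $|b|=1$ there. So $|y_h|\le M-\frac h2+o(h)$ outside $V_h$. In $V_h$ we have $|y_h|\le r_S+h$. Therefore $(y_h,V_h)\in\hat{\mathcal A}_h$ for small $h$.

By \eqref{eq:interp}, \eqref{eq:grid}, and $\lambda/h\to0$, we can write
\[
\nabla_hy_h=R_h+hH_h\ \text{ in }\Omega\setminus\overline{V_h}\,,\qquad\text{with}\quad\chi_{\Omega\setminus V_h}(H_h-H)\to0\ \text{ in }L^2(\Omega)\,.
\]
Moreover, $\chi_{\Omega\setminus V_h}R_h\to(1-\chi_{V^\eta})R$ boundedly in measure. By \eqref{eq:W}, $W(\nabla_hy_h)=W(\Id+hR_h^TH_h)\le Ch^2|H_h|^2$. A Taylor expansion and Vitali's theorem give
\[
\lim_{h\to0}h^{-2}\int_{\Omega\setminus\overline{V_h}}W(\nabla_hy_h)\dd x=\frac12\int_{(S\setminus V^\eta)\times I}\Q_3(R^TH)\dd x\,.
\]
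Together with \eqref{eq:upsurf} and \eqref{eq:H}, this shows that
\[
\limsup_{h\to0}\E^h(y_h,V_h)\le\E^0(y,V)+C\eta\,.
\]

Finally, $(y_h,\nabla_hy_h,\chi_{V_h})$ converges in $L^2(\Omega)$ to a bounded limit. This limit agrees with $(y,R,\chi_V)$ outside $(V^\eta\setminus V)\times I$, a set of volume at most $\eta$. A diagonal argument as $\eta\to0$ completes the proof.\qed

\appendix

\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

Our constants will not depend on $S$, so by scaling we may take $\lambda=1$. Tile the plane by squares of side $1/n$, where $n\ge2$ is an integer. Let $B'$ be the union of those squares of which $B$ occupies more than half. The Poincar\'e inequality in each square gives
\[
\L^2\big((B\triangle B')\cap(S)_1\big)\le Cp/n\,.
\]
Let $\varphi$ be a fixed standard mollifier supported in the unit disc, and set $g:=\varphi*\chi_{B'}$. Comparing $g$ with $\varphi*\chi_B$, we get
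\begin{equation}\label{eq:g}
\int_S|\nabla g|\dd x'\le\Big(1+\frac Cn\Big)p\,,\qquad\int_S|g-\chi_B|\dd x'\le Cp\,.
\end{equation}
Moreover, $g(x')=1$ if $B_2(x')\subset B$.

On each closed square of the tiling, $g$ is determined by the pattern of $B'$ within distance $1$. So it is a translate of a member of a \emph{finite} family of smooth functions, and this family depends only on $n$. By Sard's theorem, there is a compact set $T\subset(0,1)$ with $\L^1(T)\ge1-1/n$ that contains no critical value of any member of the family. By compactness, $|\nabla g|\ge c_n>0$ on $g^{-1}(T)$, where $T$ and $c_n$ depend only on $n$. As $|\nabla^2g|\le C$, the level sets $\{g=t\}$ with $t\in T$ are smooth curves of curvature at most $C/c_n$.

By the coarea formula and \eqref{eq:g}, there is $t\in T$ with
\[
\H^1(\{g=t\}\cap S)\le\frac{1+C/n}{1-1/n}\,p\,.
\]
We choose $n=n(\eta)$ so that the factor is at most $1+\eta$, and set $B^*:=\{g>t\}$. On $B\triangle B^*$ we have $|g-\chi_B|\ge\dist(T,\{0,1\})$. So the bound on the area follows from \eqref{eq:g}.\qed

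\section{Linearization of the elastic energy}\label{app:lin}

We prove the first inequality in \eqref{eq:lin} by the usual truncation argument, as in \cite{FJM}. Let $\Theta_h:=\{x\in\Omega\colon d_h\le h^{1/2}\}$. By \eqref{eq:d}, $|\Omega\setminus\Theta_h|\le Ch$, and $\chi_{\Theta_h}G_h$ is bounded in $L^2(\Omega)$. Hence $\chi_{\Theta_h}G_h\rightharpoonup G$ in $L^2(\Omega)$.

On $\Theta_h$, the polar decomposition writes $\nabla_hy_h$ as a rotation times $\Id+Y_h$, where $Y_h$ is symmetric and $|Y_h|=d_h$. Then $hG_h=Y_h+\frac12Y_h^2$. By frame indifference and Taylor's formula,
\[
W(\nabla_hy_h)=W(\Id+Y_h)=\tfrac12h^2\Q_3(G_h)+o(1)\,d_h^2\qquad\text{uniformly on }\Theta_h\,.
\]
Since $W\ge0$ and $W(\nabla_hy_h)=0$ in $V_h$, we obtain
\[
h^{-2}\int_{\Omega\setminus\overline{V_h}}W(\nabla_hy_h)\dd x\ge\frac12\int_\Omega\Q_3(\chi_{\Theta_h}G_h)\dd x-o(1)\,.
\]
The claim follows from the convexity of $\Q_3$.\qed

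\begin{thebibliography}{99}

\bibitem{AM} {\sc G.~Alberti, C.~Mantegazza}. \emph{A note on the theory of SBV functions}. Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), 375--382.

\bibitem{AT} {\sc S.~Almi, E.~Tasso}. \emph{A new proof of compactness in $G(S)BD$}. arXiv:2104.13141.

\bibitem{Amb} {\sc L.~Ambrosio}. \emph{A new proof of the SBV compactness theorem}. Calc. Var. Partial Differential Equations {\bf 3} (1995), 127--137.

\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco, D.~Pallara}. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{BCS} {\sc A.~Braides, A.~Chambolle, M.~Solci}. \emph{A relaxation result for energies defined on pairs set-function and applications}. ESAIM Control Optim. Calc. Var. {\bf 13} (2007), 717--734.

\bibitem{CCS} {\sc F.~Cagnetti, A.~Chambolle, L.~Scardia}. \emph{Korn and Poincar\'e-Korn inequalities for functions with a small jump set}. Math. Ann. {\bf 383} (2022), 1179--1216.

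\bibitem{Cha} {\sc A.~Chambolle}. \emph{An approximation result for special functions with bounded deformation}. J. Math. Pures Appl. {\bf 83} (2004), 929--954.

\bibitem{CCF} {\sc A.~Chambolle, S.~Conti, G.~Francfort}. \emph{Korn-Poincar\'e inequalities for functions with a small jump set}. Indiana Univ. Math. J. {\bf 65} (2016), 1373--1399.

\bibitem{CGP} {\sc A.~Chambolle, A.~Giacomini, M.~Ponsiglione}. \emph{Piecewise rigidity}. J. Funct. Anal. {\bf 244} (2007), 134--153.

\bibitem{Con} {\sc S.~Conti}. \emph{Lecture notes on geometric rigidity and Korn's inequality in elasticity}. arXiv:2612.14730.

\bibitem{CFI} {\sc S.~Conti, M.~Focardi, F.~Iurlano}. \emph{Approximation of $SBV$ functions with possibly infinite jump set}. arXiv:2309.16557.

\bibitem{CT} {\sc G.~Cortesani, R.~Toader}. \emph{A density result in SBV with respect to non-isotropic energies}. Nonlinear Anal. {\bf 38} (1999), 585--604.

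\bibitem{Fed} {\sc H.~Federer}. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Fri} {\sc M.~Friedrich}. \emph{Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}. Math. Eng. {\bf 2} (2020), 75--100.

\bibitem{FKZ1} {\sc M.~Friedrich, L.~Kreutz, K.~Zemas}. \emph{Geometric rigidity in variable domains and derivation of linearized models for elastic materials with free surfaces}. arXiv:2107.10808.

\bibitem{FKZ2} {\sc M.~Friedrich, L.~Kreutz, K.~Zemas}. \emph{Derivation of effective theories for thin 3D nonlinearly elastic rods with voids}. Math. Models Methods Appl. Sci. {\bf 34} (2024).

\bibitem{FKZ} {\sc M.~Friedrich, L.~Kreutz, K.~Zemas}. \emph{Derivation of Kirchhoff-type plate theories for elastic materials with voids}. arXiv:2504.05837.

\bibitem{FJM} {\sc G.~Friesecke, R.D.~James, S.~M\"uller}. \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}. Comm. Pure Appl. Math. {\bf 55} (2002), 1461--1506.

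\bibitem{Gob} {\sc M.~Gobbino}. \emph{Finite difference approximation of the Mumford-Shah functional}. Comm. Pure Appl. Math. {\bf 51} (1998), 197--228.

\bibitem{HK} {\sc E.~Heintze, H.~Karcher}. \emph{A general comparison theorem with applications to volume estimates for submanifolds}. Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978), 451--470.

\bibitem{SS} {\sc M.~Santilli, B.~Schmidt}. \emph{A Blake-Zisserman-Kirchhoff theory for plates with soft inclusions}. arXiv:2205.04512.

\bibitem{Sch} {\sc B.~Schmidt}. \emph{A Griffith-Euler-Bernoulli theory for thin brittle beams derived from nonlinear models in variational fracture mechanics}. Math. Models Methods Appl. Sci. {\bf 27} (2017), 1685--1726.

\bibitem{Sim} {\sc L.~Simon}. \emph{Existence of surfaces minimizing the Willmore functional}. Comm. Anal. Geom. {\bf 1} (1993), 281--326.

\end{thebibliography}

\end{document}
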